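# Estimating Factors under Unstable Loadings: Optimal Rates and the Limit of Tolerable Instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests of constant factor loadings often reject. We ask whether the factors can then still be estimated up to a single time-invariant matrix, as forecasting and factor-augmented analysis require. We propose an estimator that links singular vectors of off-diagonal blocks of the Gram matrix, and allow the errors to be serially and cross-sectionally dependent. It attains the constant-loading rate $1/\min(N,T)$ under smooth changes, abrupt breaks and random-walk loadings of any size. In contrast, principal components are consistent under random-walk loadings if and only if the innovation variance is $o(1/T)$. We also locate the limit that no method can pass. For martingale loadings whose variance at date $t$ is of order $v_t$, the minimax risk of recovering the factors jointly around dates $s<t$ is of order $\min\{1,[1+\log(v_t/v_s)]/N\}$. The limit distribution of the estimator contains a new term, whose variance equals a Cramér–Rao bound.

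**JEL Classification:** C13, C14, C38.

**Keywords:** Factor model; structural change; random-walk loadings; minimax rate; serial correlation; cross-sectional dependence.

## 1 Introduction

Large factor models are useful because the estimated factors can stand in for the true ones in forecasts and regressions. This requires the two to agree up to one invertible matrix that is the same at all dates. Principal component analysis (PCA) delivers this when the loadings are constant (Bai and Ng, 2002; Stock and Watson, 2002). A large literature therefore tests constancy; see Breitung and Eickmeier (2011), Su and Wang (2017), Fu, Hong and Wang (2023), and Peng, Su and Yan (2024). The last of these rejects every constant-loading model with up to seven factors for U.S. macroeconomic data. The question behind such tests is how much instability can be tolerated before the factors are lost.

The literature offers two partial answers. The first is that PCA survives small instabilities. For random-walk loadings with innovation variance $\sigma^2$, Bates, Plagborg-Møller, Stock and Watson (2013) prove consistency when $\sigma^2T\to0$. The June 2012 version of their paper reports numerical evidence that their rate is tight. Mikkelsen, Hillebrand and Urga (2019) allow stationary fluctuations around constant loadings. The second answer is local PCA (Su and Wang, 2017). It needs smooth loadings and recovers the factors up to a matrix that changes with the date. Cheung (2024) and Liu, Cai and Su (2025) remove that matrix by imposing identification restrictions at each date. Neither approach covers large stochastic instability, and neither says what is possible for an arbitrary estimator.

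Our starting point is that when changes in the loadings are unpredictable, cross-products between earlier and later observations have a signal of rank $r$, however far the loadings move. Each such matrix gives the factors on a short stretch of time, and we link the stretches by regression. The difficulty is to control the product of a growing number of estimated links.

Several ingredients have precedents. Lagged outcomes serve as instruments for time-varying factor prices in Holtz-Eakin, Newey and Rosen (1988). The closest identification argument is that of Lochner, Park and Shin (2025), who recover skill prices when skills follow a random walk; see also the simplex models of Jöreskog (1970). These works treat a fixed number of periods. Singular vectors of past–future cross-products are used in subspace methods (Kapetanios and Marcellino, 2009). Barigozzi and Cho (2020) and Fan and Liao (2022) build projection weights from a separate subsample.

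We make four contributions. First, we give a finite-sample risk bound that allows deterministic and stochastic instability together, with errors dependent in both dimensions. Second, we prove a matching lower bound for martingale loadings, which identifies the frontier of consistent estimation. Third, we show that one version of the estimator attains the Bai–Ng rate under smooth changes, breaks and random walks of any size, and we prove that the condition of Bates et al. is necessary for PCA. Fourth, we derive the limit distribution.

Section 2 presents the model and the estimator, Section 3 the results, and Section 4 concludes. Appendix A proves the main results. Appendix B proves the lemmas and verifies Assumption 4.

*Notation.* $\|A\|$ and $\|A\|_2$ are the Frobenius and spectral norms, and $\varsigma_j(A)$ is the $j$th largest singular value. We write $A^+=(A^\top A)^{-1}A^\top$, and $M_A$ projects off the column space of $A$. For random $A$, $|A|_q=(E\|A\|^q)^{1/q}$. The number of factors $r$ is fixed. Positive constants $c,C$ depend only on $r$ and the constants in the assumptions.

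## 2 The Model and the Estimator

### 2.1 The Model

We observe $N$-vectors

$$x_t=\Lambda_tf_t+\varepsilon_t,\qquad \Lambda_t=\bar\Lambda_t+\Theta_t,\qquad \Theta_t=\sum_{j=1}^t\eta_j,\qquad t=1,\dots,T. \tag{2.1}$$

Here $f_t\in\mathbb R^r$, the $N\times r$ path $\bar\Lambda_t$ is nonrandom, and $\Theta_t$ is a martingale.

A martingale needs no normalization. A deterministic path does, because $(\bar\Lambda_tQ_t^{-1},Q_tf_t)$ gives the same common component for any invertible $Q_t$. We use

$$\bar\Lambda_{t-1}^\top(\bar\Lambda_t-\bar\Lambda_{t-1})=0, \tag{2.2}$$

so that movements inside the loading space are attributed to the factors. Constant loadings satisfy (2.2). For one break, this is the decomposition of Koo, Wong and Zhong (2023). For smooth paths it is a discrete form of parallel transport (Kato, 1950).

Condition (2.2) is not a restriction on a deterministic path $\Lambda_t^\circ$, provided each $\Lambda_{t-1}^{\circ\top}\Lambda_t^\circ$ is invertible. Substitution shows that $\bar\Lambda_t=\Lambda_t^\circ Q_t^{-1}$ satisfies (2.2) if and only if

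$$Q_t=Q_{t-1}(\Lambda_{t-1}^\circ)^+\Lambda_t^\circ. \tag{2.3}$$

The normalized factors are therefore unique up to the single matrix $Q_1$.

### 2.2 The Estimator

Split the sample into blocks $B_k=\{\tau_{k-1}+1,\dots,\tau_k\}$ of length $\ell_k$, where $0=\tau_0<\dots<\tau_K=T$. Let $X_k$ and $F_k$ stack $x_t^\top$ and $f_t^\top$ over $B_k$.

**Step 1.** For $k\ge3$, let $\widehat V_k$ hold the leading $r$ right singular vectors of $X_kX_{k-2}^\top$. Set $\widehat Z_k=X_{k-2}^\top\widehat V_k$.

**Step 2.** For $k\ge4$, compute the regression coefficient $\widehat R_k=(X_k\widehat Z_k)^+X_k\widehat Z_{k-1}$. If it is undefined or singular, set $\widehat R_k=I_r$.

**Step 3.** Set $\widehat F_3=X_3\widehat Z_3$ and $\widehat F_k=X_k\widehat Z_k\widehat R_k\widehat R_{k-1}\cdots\widehat R_4$. Denote the rows by $\widehat f_t^\top$.

The skipped block in Step 1 guards against serial correlation. The first two blocks serve only as instruments.

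## 3 The Asymptotic Properties of the Estimator

### 3.1 Basic Assumptions

Let $\{e_t\}_{t\in\mathbb Z}$ be independent random elements and $\mathscr E_t=\sigma(e_j:j\le t)$. Given constants $\sigma_j\ge0$, define

$$v_t=1+\sum_{j=1}^t\sigma_j^2,\qquad s_k=\tau_{k-2},\qquad w_k=v_{s_k}.$$

**Assumption 1.** The matrix $\eta_t$ is $\mathscr E_t$-measurable and $E(\eta_t\mid\mathscr E_{t-1})=0$. For all unit $z\in\mathbb R^N$, $E(\|\eta_t^\top z\|^4\mid\mathscr E_{t-1})\le C\sigma_t^4$. Also $\|\bar\Lambda_t\|^2\le CNv_t$.

**Assumption 2.** The errors $\varepsilon_t=g_t(e_t,e_{t-1},\dots)$ have mean zero and finite fourth moments. Let $\varepsilon_t^{*m}$ be obtained by replacing $e_{t-m}$ with an independent copy. Then $\sup_{\|z\|=1}|z^\top(\varepsilon_t-\varepsilon_t^{*m})|_4\le\sqrt{v_t}\,\vartheta_m$ for $m\ge0$, where $\sum_m\vartheta_m\le C$.

**Assumption 3.** The factors are nonrandom, and the eigenvalues of $F_k^\top F_k/\ell_k$ lie in $[c,C]$. Also $v_{\tau_{k+1}}\le Cv_{\tau_k}$ for $1\le k<K$.

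**Assumption 4.** For $k\ge3$, the matrix $A_k=X_{k-2}\Lambda_{s_k}/N$ satisfies $P\{\varsigma_r(A_k)<c\,w_k\sqrt{\ell_{k-2}}\}\le CN^{-2}$.

Assumption 1 permits weak cross-sectional dependence among the innovations and places no bound on $v_T$. Assumption 2 uses the dependence measure of Wu (2005) in the directional form of Peng et al. (2024). It does not require stationarity, and it lets the errors grow with the loadings. Under Assumption 3, random factors independent of $\{e_t\}$ are handled by conditioning. Assumption 4 says that past data are relevant instruments. We verify it in Appendix B.2.

### 3.2 The Risk Bound

Let $\psi(g)=\sum_{m>g}\vartheta_m$, let $B_{K+1}$ be empty, and put

$$d_k=\max_{u\in B_{k-2},\ t\in B_k\cup B_{k+1}}\left\{\frac{\|\bar\Lambda_u^\top(\bar\Lambda_t-\bar\Lambda_{s_k})\|}{Nw_k}+\frac{\|\bar\Lambda_t-\bar\Lambda_{s_k}\|}{N\sqrt{w_k}}\right\},\qquad \beta_k=\psi(\ell_{k-1})+d_k .$$

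Thus $\beta_k$ measures the bias from serial correlation and deterministic change. For $a\le b$, define

$$\delta(a,b)=\delta(b,a)=\frac1N\left\{1+\log\frac{v_{\tau_b}}{v_{\tau_a}}+\sum_{k=a}^b\frac1{\ell_k}\right\}+\left\{\frac{b-a}N+\sum_{k=a}^b\beta_k\right\}^2 .$$

**Theorem 1.** *Let Assumptions 1–4 hold and fix $3\le a\le k_0\le b\le K$. There are an invertible random matrix $H$ and an event $\mathcal A$ with $P(\mathcal A^c)\le C\delta(a,b)$ such that, for all $a\le k\le b$ and $t\in B_k$,*

$$E\big[\|H\widehat f_t-f_t\|^2\,1_{\mathcal A}\big]\le C(1+\|f_t\|^2)\,\delta(k,k_0).$$

The same $H$ serves at every date. Stochastic instability enters through $\log(v_{\tau_b}/v_{\tau_a})$, which we call the *turnover*. It counts how many times new innovations come to dominate the old loadings.

### 3.3 The Limit of Tolerable Instability

Fix a profile $\{\sigma_t\}$, error variances $\omega_t^2\le v_t$, and a partition with $\ell_k\ge2r$. Let $\mathcal P$ be the class of models (2.1) in which:

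- $\bar\Lambda_t=\Lambda_0$ is known and $\Lambda_0^\top\Lambda_0=NI_r$;
- the entries of $\eta_t$ are $N(0,\tilde\sigma_t^2)$ for some $\tilde\sigma_t\in[\sigma_t/2,2\sigma_t]$, those of $\varepsilon_t$ are $N(0,\omega_t^2)$, and all are independent;
- the eigenvalues of every $F_k^\top F_k/\ell_k$ lie in $[1/2,2]$.

For two sets of dates $I$ and $J$, define the loss

$$\mathcal L(I,J)=\inf_{H\in\mathbb R^{r\times r}}\left\{\frac1{|I|}\sum_{t\in I}\|H\widehat f_t-f_t\|^2+\frac1{|J|}\sum_{t\in J}\|H\widehat f_t-f_t\|^2\right\}.$$

**Theorem 2.** *Let $I$ and $J$ be unions of blocks with $t_0=\max I<t_1=\min J$. Put $\mathcal K=\log(v_{t_1}/v_{t_0})$ and $\varpi=\min_{t\in I}\omega_t^2/v_t$. Every estimator satisfies*

$$\sup_{P\in\mathcal P}P\left\{\mathcal L(I,J)\ge c\min\left(1,\frac{\varpi+\mathcal K}N\right)\right\}\ge\frac1{32}.$$

*If $r\ge2$, this remains true when $\tilde\sigma_t=\sigma_t$ is known.*

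The turnover term is present even without idiosyncratic errors. Together, the two theorems give the minimax rate.

**Corollary 1.** *Let $\omega_t^2=v_t$. Suppose that $v_{\tau_k}\le Cv_{\tau_{k-1}}$ for all $k\ge1$ and that $k-j\le C\{1+\log(v_{\tau_k}/v_{\tau_j})\}$ for all $j<k$. Then, for $3\le j<k\le K$,*

$$\inf_{\widehat f}\sup_{P\in\mathcal P}E\,\mathcal L(B_j,B_k)\asymp\min\left\{1,\frac{1+\log(v_{\tau_k}/v_{\tau_j})}N\right\},$$

*and the estimator of Section 2.2 attains this rate.*

The partition conditions hold, for example, when $v$ roughly doubles from block to block. Consistent estimation is thus possible if and only if the turnover is $o(N)$.

Large turnover arises naturally under mean reversion. Let $\Lambda_t=\rho\Lambda_{t-1}+\sqrt{1-\rho^2}\,\zeta_t$ with $\Lambda_0^\top\Lambda_0=NI_r$, a known $\rho\in[1/2,1)$, and $r\ge2$. Let $\zeta_t$ and $\varepsilon_t$ have independent standard normal entries. Then $\rho^{-t}x_t$ follows a model in $\mathcal P$ with $v_t=\omega_t^2=\rho^{-2t}$. Take $K\ge5$ blocks with lengths of order $\min\{T,1/(1-\rho)\}$. Apply Theorem 1 with $(a,b)=(3,K)$, and Theorem 2 to the first and last thirds of these blocks. The minimax mean squared error over $t>\tau_2$ is of order

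$$\min\{1,[1+T(1-\rho)]/N\}.$$

### 3.4 Smooth Changes, Breaks and Random Walks

We now turn to the forms of instability that existing tests are designed to detect, and to random walks. In this subsection $N,T\to\infty$.

**Assumption 5.** We have $\eta_t=\sigma_t\zeta_t$, where $\zeta_t$ is a function of $e_t$. Its rows are independent, with mean zero, a fixed covariance matrix $\Omega>0$ and bounded eighth moments. The sequences $\{\zeta_t\}$ and $\{\varepsilon_t\}$ are independent.

**Assumption 6.**

(a) $\sigma_t=\sigma$, where $\sigma=\sigma_{NT}\ge0$ is arbitrary. Also $\vartheta_m\le C(1+m)^{-3}$.

(b) The path $\bar\Lambda_t$ satisfies (2.2), and the eigenvalues of $\bar\Lambda_t^\top\bar\Lambda_t/N$ lie in $[c,C]$. Except at break dates, which are at least $cT$ apart, $\|\bar\Lambda_t-\bar\Lambda_{t-1}\|\le C\sqrt N/T$.

(c) $f_t=Q_tf_t^\circ$, where $Q_t$ is nonrandom and $\|Q_t\|+\|Q_t^{-1}\|\le C$. The process $f_t^\circ$ is a fixed stationary causal function of i.i.d. variables independent of $\{e_t\}$. It has finite eighth moments, a summable $L^8$ dependence measure, and $\Sigma_f=E(f_t^\circ f_t^{\circ\top})>0$.

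Assumptions 5 and 6 imply Assumption 1. They cover deterministic paths $\Lambda_t^\circ$ that satisfy (b) without (2.2), provided $\varsigma_r(\Lambda_{t-1}^{\circ\top}\Lambda_t^\circ/N)\ge c$. Indeed, each multiplier in (2.3) is $I_r+O(1/T)$, except for boundedly many that are bounded with bounded inverse. The normalized model then satisfies (b) and (c). The factors may have mean zero.

Use the partition

$$\ell_k=\min\{2^{k-1}\ell_1,\bar\ell\},\qquad \bar\ell=\lceil T/\sqrt{N\wedge T}\rceil, \tag{3.1}$$

with leftover dates added to the last block. Here $\ell_1\le\bar\ell$ diverges, as slowly as we like. The partition does not depend on the type or size of the instability.

**Corollary 2.** *Let Assumptions 2, 5 and 6 hold, let $\log T=o(N)$, and use (3.1). There is an invertible $H$ such that, for every sequence $\sigma_{NT}$,*

$$\frac1T\sum_{t>\tau_2}\|H\widehat f_t-f_t\|^2=O_P\left(\frac1N+\frac1T\right).$$

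*Moreover, the number of singular values of $X_KX_{K-2}^\top$ exceeding $(N\wedge T)^{-1/4}$ times the largest one is consistent for $r$.*

This is the rate of Bai and Ng (2002) for constant loadings. For a random walk with $\omega_t=1$, take $I$ and $J$ close to the second and fourth quarters of the sample. Then $\varpi+\mathcal K\ge c$ for every $\sigma$. By Theorem 2, the term $1/N$ cannot be improved uniformly over factor paths.

PCA behaves very differently. Let $X$ and $F$ stack the full sample.

**Theorem 3.** *Let Assumptions 2, 5 and 6 hold with $\bar\Lambda_t=\Lambda_0$ and $Q_t=I_r$. Let $\widetilde F$ hold the leading $\tilde r$ eigenvectors of $XX^\top$, where $\tilde r\ge r$ is fixed. Put $\gamma=\sigma^2T/(1+\sigma^2T)$ and $m=\lfloor\tilde r/r\rfloor$. With constants that may depend on $\tilde r$,*

$$c\gamma^m-O_P\big((N\wedge T)^{-1/2}\big)\le T^{-1/2}\|M_{\widetilde F}F\|\le C\gamma+O_P\big((N\wedge T)^{-1/2}\big).$$

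The upper bound is essentially that of Bates et al. (2013). The lower bound shows that it is sharp for $\tilde r=r$. It also shows that no fixed number of extra components restores consistency unless $\sigma^2T\to0$. The failure beyond this point is a property of PCA, since Corollary 2 holds for every $\sigma$.

### 3.5 The Limit Distribution

**Theorem 4.** *Let Assumptions 1–5 hold with $\Omega=I_r$ and $\bar\Lambda_t=\Lambda_0$, where $\Lambda_0$ has bounded rows and $\Lambda_0^\top\Lambda_0=NI_r$. Take $k_0=a<b$ and $t\in B_b$ with $c\le\|f_t\|\le C$. Put $\mathcal K=\log(v_{\tau_b}/v_{\tau_a})$. Suppose that $N\to\infty$, $\mathcal K=o(N)$, and*

$$\max_{k\ge a-2}\left\{\log\frac{v_{\tau_k}}{v_{\tau_{k-1}}}+\frac1{\ell_k}\right\}\to0,\qquad \sum_{k=a}^b\frac1{\ell_k}+N\left\{\frac{b-a}N+\sum_{k=a}^b\beta_k\right\}^2=o(1+\mathcal K). \tag{3.2}$$

*Then, with $H$ as in Theorem 1,*

$$H\widehat f_t-f_t=\frac{\Lambda_{s_b}^\top\varepsilon_t}{Nw_b}+\sum_{k=a}^{b-1}\frac{\Lambda_{s_k}^\top(\Lambda_{s_{k+1}}-\Lambda_{s_k})f_t}{Nw_k}+o_P\left(\sqrt{\frac{1+\mathcal K}N}\right). \tag{3.3}$$

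*Let $V_t=\operatorname{Var}(\Lambda_{s_b}^\top\varepsilon_t)/(Nw_b^2)+\mathcal K\|f_t\|^2I_r$ and suppose $V_t\ge cI_r$. If $\mathcal K\to\infty$, or if the entries of $\varepsilon_t$ are independent, then $\sqrt N\,V_t^{-1/2}(H\widehat f_t-f_t)\to_DN(0,I_r)$.*

For a random walk with $N\asymp T\asymp\tau_a$ under Assumption 6(a), blocks of length about $T^{2/3}$ satisfy (3.2).

The first term in (3.3) is the error made when the loadings are known, as in Bai (2003). The second is the misalignment accumulated since the reference block. Its variance, $\mathcal K\|f_t\|^2I_r/N$, agrees to first order with a Cramér–Rao bound for the Gaussian model with unknown innovation covariances. We derive that bound in the proof of Theorem 2.

## 4 Conclusion

Rejecting constant loadings does not mean that the factors are lost. Under the usual forms of instability they can be estimated at the constant-loading rate, up to one matrix. For martingale loadings, recovery becomes impossible only when the turnover is of order $N$.

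Some questions remain. We assume strong factors and do not claim that the term $1/T$ in Corollary 2 is optimal. When the turnover is large, the optimal partition requires knowing $v_t$ up to constants, and a data-driven choice would be useful. The finite-sample behavior of the estimator has yet to be studied.

# Appendix A

## A.1 Relevant Estimators

| Work | Loadings | Factors recovered up to |
|---|---|---|
| Bai and Ng (2002) | Constant | One matrix |
| Bates et al. (2013) | Small instabilities; random walk with $\sigma^2T\to0$ | One matrix |
| Su and Wang (2017) | Smooth | A date-specific matrix |
| Cheung (2024); Liu et al. (2025) | Smooth | No rotation, given restrictions at each date |
| This paper | Smooth and breaking, under (2.2); martingale with turnover $o(N)$ | One matrix |

## A.2 Some Technical Lemmas

Put $\phi_t=1+\|f_t\|$ and $\kappa_k=\log(v_{\tau_{k+1}}/w_k)$, with $\tau_{K+1}=T$. By Assumption 3,

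$$\kappa_k\le C,\qquad \sum_{t\in B_k}\phi_t^2\le C\ell_k,\qquad \sum_{k=a}^b\kappa_k\le C+3\log(v_{\tau_b}/v_{\tau_a}).$$

For $t\in B_k\cup B_{k+1}$, let $\varepsilon_t^{(k)}=E(\varepsilon_t\mid e_{s_k+1},\dots,e_t)$ and define

$$y_{tk}=(\Theta_t-\Theta_{s_k})f_t+\varepsilon_t^{(k)},\qquad \tilde y_{tk}=(\bar\Lambda_t-\bar\Lambda_{s_k})f_t+\varepsilon_t-\varepsilon_t^{(k)}.$$

For $j\in\{k,k+1\}$ with $j\le K$, let $Y_{jk}$ and $\widetilde Y_{jk}$ stack these vectors as rows over $B_j$. Then

$$X_jX_{k-2}^\top/N=F_jA_k^\top+U_{jk},\qquad U_{jk}=(Y_{jk}+\widetilde Y_{jk})X_{k-2}^\top/N. \tag{A.1}$$

Summing over these $j$, set

$$p_k=\sum_j\frac{\|Y_{jk}X_{k-2}^\top\|}{Nw_k\sqrt{\ell_j\ell_{k-2}}},\qquad q_k=\sum_j\frac{\|\widetilde Y_{jk}X_{k-2}^\top\|}{Nw_k\sqrt{\ell_j\ell_{k-2}}},\qquad \pi_k=p_k^2+q_k.$$

Let $\mathcal R_k=\{\varsigma_r(A_k)\ge cw_k\sqrt{\ell_{k-2}}\}$ and $\mathcal G_k=\mathcal R_k\cap\{p_k+q_k\le c_0\}$ for a small constant $c_0$. Let $W_k=(A_k^+)^\top$ on $\mathcal R_k$ and $W_k=0$ elsewhere. Finally, define

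$$Z_k=X_{k-2}^\top W_k/N,\qquad \xi_k=F_k^+(Y_{k,k-1}Z_{k-1}-Y_{kk}Z_k).$$

Note that $Z_k$ is $\mathscr E_{s_k}$-measurable. Lemmas A.1–A.3 use Assumptions 1–4.

**Lemma A.1.**

*(a) Let $z$ be $\mathscr E_{s_k}$-measurable and let $\alpha_t$, $t\in B_k\cup B_{k+1}$, be nonrandom. Given $\mathscr E_{s_k}$, the sum $\sum_t\alpha_tz^\top y_{tk}$ has mean zero and $L^4$ norm at most*

$$C\|z\|\sqrt{w_k}\Big\{\sqrt{\kappa_k}\sum_t|\alpha_t|\|f_t\|+\Big(\sum_t\alpha_t^2\Big)^{1/2}\Big\}.$$

*The two terms bound the contributions of $\Theta$ and $\varepsilon$ separately.*

*(b) For $u\in B_{k-2}$, we have $|x_u|_4\le C\sqrt{Nw_k}\,\phi_u$, $\ |x_u^\top y_{tk}|_4\le C\sqrt N\,w_k\phi_u\phi_t$ and $|x_u^\top\tilde y_{tk}|_2\le CNw_k\beta_k\phi_u\phi_t$.*

*(c) $|p_k|_4\le CN^{-1/2}$, $\ |q_k|_2\le C\beta_k$, $\ |Z_k|_4\le C(Nw_k)^{-1/2}$ and $P(\mathcal G_k^c)\le C(N^{-2}+\beta_k^2)$.*

*(d) $\xi_k$ is $\mathscr E_{\tau_k}$-measurable and $E(\xi_k\mid\mathscr E_{\tau_{k-3}})=0$. Also $\|\xi_k\|\le C(p_{k-1}+p_k)$ and $|\xi_k|_4^2\le C(\kappa_{k-1}+\kappa_k+\ell_k^{-1})/N$.*

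**Lemma A.2.**

*(a) On $\mathcal G_k$, the matrix $S_k=A_k^\top\widehat V_k$ is invertible, and $\widehat W_k=\widehat V_kS_k^{-1}$ satisfies $\|\widehat W_k-W_k\|_2\le C(p_k+q_k)/(w_k\sqrt{\ell_{k-2}})$. With $E_{jk}=U_{jk}\widehat W_k$,*

$$X_j\widehat Z_k=N(F_j+E_{jk})S_k,\qquad \|E_{jk}\|\le C\sqrt{\ell_j}(p_k+q_k),\qquad \|E_{jk}-Y_{jk}Z_k\|\le C\sqrt{\ell_j}\,\pi_k.$$

*(b) On $\mathcal G_{k-1}\cap\mathcal G_k$, the matrix $R_k=S_k\widehat R_kS_{k-1}^{-1}$ satisfies $\|R_k-I_r-\xi_k\|\le C(\pi_{k-1}+\pi_k)$.*

Set $R_k=I_r$ outside $\mathcal G_{k-1}\cap\mathcal G_k$. Define $\Pi_{i,n}=R_n\cdots R_{i+1}$, with $\Pi_{i,n}=I_r$ for $n\le i$. Put

$$\bar\Pi_{i,n}=\Pi_{i,n}1\{\|\Pi_{i,n}\|_2\le3\},\qquad \mu_{i,n}=\sum_{k=i+1}^n\xi_k\bar\Pi_{i,k-4}.$$

**Lemma A.3.** *Let $3\le i\le n\le j\le K$. On $\bigcap_{k=i}^j\mathcal G_k$, if $\|\Pi_{i,m}\|_2\le3$ for all $m<n$, then*

$$\|\Pi_{i,n}-I_r-\mu_{i,n}\|\le C_1\sum_{k=i}^j\pi_k$$

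*for a constant $C_1$. Moreover, $\Xi_{ij}=\max_{i\le n\le j}\|\mu_{i,n}\|+C_1\sum_{k=i}^j\pi_k$ satisfies $E\Xi_{ij}^2\le C\delta(i,j)$.*

**Lemma A.4.** *Let Assumptions 1, 2 and 5 hold, and put $\Gamma_{us}=\bar\Lambda_u^\top\bar\Lambda_s/N+(v_{u\wedge s}-1)\Omega$. For all $u$ and $s$,*

$$|\Lambda_u^\top\Lambda_s/N-\Gamma_{us}|_4+|\varepsilon_u^\top\Lambda_s/N|_4\le Cv_{u\vee s}N^{-1/2}.$$

## A.3 Proofs of the Main Results

**Proof of Theorem 1.** Let $\mathcal A=\bigcap_{k=a}^b\mathcal G_k\cap\{\Xi_{ab}\le1/2\}$. Lemmas A.1(c) and A.3 give $P(\mathcal A^c)\le C\delta(a,b)$.

On $\mathcal A$, Lemma A.3 and induction on $n$ give $\|\Pi_{a,n}-I_r\|\le1/2$ for $a\le n\le b$. Hence, for $a\le i\le n\le b$, both $\Pi_{i,n}=\Pi_{a,n}\Pi_{a,i}^{-1}$ and its inverse have spectral norm at most 3. A second application of Lemma A.3 gives $\|\Pi_{i,n}-I_r\|\le\Xi_{in}$, and so $\|\Pi_{i,n}^{-1}-I_r\|\le3\Xi_{in}$.

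Define $H^\top=(NS_{k_0}\widehat R_{k_0}\cdots\widehat R_4)^{-1}$ on $\mathcal G_{k_0}$ and $H=I_r$ elsewhere. By Lemma A.2, on $\mathcal A$,

$$\widehat F_kH^\top=(F_k+E_{kk})\Pi,\qquad \Pi=\begin{cases}\Pi_{k_0,k},&k\ge k_0,\\ \Pi_{k,k_0}^{-1},&k<k_0.\end{cases} \tag{A.2}$$

On $\mathcal G_k$ we have $\|\widehat W_k\|_2\le C/(w_k\sqrt{\ell_{k-2}})$. By Lemma A.1(b), the row of $E_{kk}1_{\mathcal G_k}$ for date $t$ therefore has $L^2$ norm at most $C\phi_t(N^{-1/2}+\beta_k)$. Combining this with (A.2) and the second-moment bound of Lemma A.3 proves the theorem. ∎

**Proof of Theorem 2.** Fix a path $f_t^0$ with $F_k^{0\top}F_k^0=\ell_kI_r$ for all $k$. Let $P_0$ be the model with these factors and $\tilde\sigma_t=\sigma_t$. It suffices to prove the bound for the two terms separately.

*The term $\mathcal K$.* Assume $\mathcal K>0$. Let $h_t=\log(v_t/v_{t_0})/\mathcal K$ on $[t_0,t_1]$, with $h_t=0$ before and $h_t=1$ after. Write $\Delta_t=h_t-h_{t-1}$. Since $\log(v_t/v_{t-1})\le\sigma_t^2/v_{t-1}$,

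$$\sum_{t:\sigma_t>0}\Delta_t^2v_{t-1}/\sigma_t^2\le1/\mathcal K. \tag{A.3}$$

For an $r\times r$ matrix $\Psi$, put $Q_t=\exp(h_t\Psi)$. Let $P_\Psi$ be the model with factors $Q_tf_t^0$ and loading innovations $\eta_tQ_t^{-1}$, where $\eta_t$ has $N(0,\sigma_t^2)$ entries. Under $P_\Psi$, the matrices $L_t=\Lambda_tQ_t$ satisfy

$$L_0=\Lambda_0,\qquad L_t=L_{t-1}\exp(\Delta_t\Psi)+\eta_t,\qquad x_t=L_tf_t^0+\varepsilon_t. \tag{A.4}$$

The law of the data given $\{L_t\}$ does not depend on $\Psi$, and $E_0(L_t^\top L_t)=Nv_tI_r$. Hence, for $\|\Psi\|\le1$, the Kullback–Leibler divergence obeys

$$\mathrm{KL}(P_0,P_\Psi)\le\sum_{t:\sigma_t>0}\frac{Nv_{t-1}\|\exp(\Delta_t\Psi)-I_r\|^2}{2\sigma_t^2}\le\frac{CN\|\Psi\|^2}{\mathcal K}.$$

Take $\|\Psi\|=c\min\{1,\sqrt{\mathcal K/N}\}$, with $\Psi$ skew-symmetric if $r\ge2$. For small $c$ we have $P_\Psi\in\mathcal P$, and Pinsker's inequality bounds the total variation distance by $1/2$. If $r\ge2$, each $Q_t$ is orthogonal, so the law of the loadings is unchanged.

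Suppose an estimate has loss below $\epsilon^2\le1/9$ under both models, with matrices $H_0$ and $H_1$. Then $H_0$ is invertible, because $H_0\widehat f_t$ must span $\mathbb R^r$ over $I$. Put $R=H_1H_0^{-1}$. The triangle inequality on $I$ and on $J$ gives

$$\|R-I_r\|\le\epsilon(1+\|R\|_2),\qquad \|R-\exp(\Psi)\|\le\epsilon(1+\|R\|_2).$$

The first inequality gives $\|R\|_2\le2$, so $\|\exp(\Psi)-I_r\|\le6\epsilon$. This is impossible for $\epsilon=\|\Psi\|/13$. The two events of small loss are thus disjoint, and the loss is at least $\epsilon^2$ with probability at least $1/4$ under one of the models.

*The term $\varpi$.* Assume $\varpi>0$. Let $n=|I|$ and $\epsilon^2=\varpi/(16N)$, and let $\iota$ be the first unit vector. For $t\in I$, set $f_t=f_t^0+\epsilon\chi_t\iota$ with independent random signs $\chi_t$. Every resulting model lies in $\mathcal P$.

Given the data and the loadings, the signs are independent. Each is observed through a $N(m_t\chi_t,1)$ variable with $m_t=\epsilon\|\Lambda_t\iota\|/\omega_t$, and $Em_t\le1/4$. The expected absolute posterior mean of $\chi_t$ is the expected total variation distance between $N(m_t,1)$ and $N(-m_t,1)$, which is at most $1/4$. The expected posterior variance is therefore at least $3/4$.

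Let $M$ project off the estimated factors on $I$, and let $\chi'$ be a second, conditionally independent posterior draw. Since $\operatorname{tr}(I_n-M)\le r\le n/2$,

$$E\|M(\chi-\chi')\|^2\ge2(3n/4-r)\ge n/2.$$

This squared norm never exceeds $4n$, so it is at least $n/4$ with probability at least $1/16$. On that event, the loss for $\chi$ or for $\chi'$ is at least $\epsilon^2/16$. The two losses have the same distribution, which completes the proof.

*The information bound quoted in Section 3.5.* In (A.4), the complete-data score for $\Psi$ at zero is $\sum_t\Delta_tL_{t-1}^\top\eta_t/\sigma_t^2$. By (A.3), its covariance matrix is at most $(N/\mathcal K)I_{r^2}$. The information in the data is no larger. Any locally unbiased estimator of the misalignment $(\exp(\Psi)-I_r)f_t^0$ therefore has variance at least $\mathcal K\|f_t^0\|^2I_r/N$. ∎

**Proof of Corollary 1.** Assumptions 1–4 hold uniformly over $\mathcal P$ (see Appendix B.2), with $\beta_k=0$. Let $x=\{1+\log(v_{\tau_k}/v_{\tau_j})\}/N$. Then $\delta(j,k)\le C(x+x^2)$. The loss is bounded, as the choice $H=0$ shows. Theorem 1 therefore gives $E\mathcal L\le C\min(1,x)$. Theorem 2 gives the reverse bound, because $\varpi=1$ and $v_{\tau_k}\le Cv_{\tau_{k-1}}$. ∎

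**Proof of Corollary 2.** Write $n=N\wedge T$. Under (3.1), $\tau_{k+1}\le C\tau_k$ and $v_t/v_s\le t/s$ for $s\le t$. Since $\bar\ell\ge\sqrt T$,

$$K-k\le C\{\sqrt n+\log(T/\tau_k)\},\qquad \sum_k\ell_k^{-1}\le C,\qquad \sum_{j\ge k}\psi(\ell_{j-1})\le C(\ell_k^{-2}+T^{-1/2}).$$

Let $D_j=\bar\Lambda_j-\bar\Lambda_{j-1}$. By (2.2), for $u\le s<t$,

$$\bar\Lambda_u^\top(\bar\Lambda_t-\bar\Lambda_s)=-\sum_{j=s+1}^t\ \sum_{i=u+1}^{j-1}D_i^\top D_j. \tag{A.5}$$

Four adjacent blocks span at most $C\bar\ell=o(T)$ dates, so they eventually contain at most one break. In each product in (A.5), at least one factor then has norm at most $C\sqrt N/T$. Let $\nu_k$ be the sum of $\|D_j\|/\sqrt N$ over $B_{k-2},\dots,B_{k+1}$. It follows that $d_k\le C(\bar\ell/T+N^{-1/2})\nu_k$. Since $\sum_k\nu_k\le C$, we get $\sum_kd_k\le Cn^{-1/2}$. Consequently,

$$\delta(k,K)\le C\left\{\frac1n+\frac{\log(T/\tau_k)}N+\frac{\log^2(T/\tau_k)}{N^2}+\ell_k^{-4}\right\}.$$

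In particular, $\delta(3,K)\to0$. Also $\sum_k\ell_k\log^p(T/\tau_k)\le\sum_t\log^p(T/t)\le CT$ for $p=1,2$. Hence $T^{-1}\sum_k\ell_k\delta(k,K)\le C/n$.

By Appendix B.2, Assumptions 3 and 4 hold conditionally on the factors, with probability tending to one. Theorem 1 with $a=3$ and $k_0=b=K$ now gives the rate.

For the number of factors, divide (A.1) with $j=k=K$ by $w_K\sqrt{\ell_K\ell_{K-2}}$. The first term has rank $r$ and norm $O_P(1)$. Its $r$th singular value is at least $c$ with probability tending to one. The second term is $O_P(N^{-1/2}+\beta_K)=O_P(n^{-1/2})$. Weyl's inequality finishes the proof. ∎

**Proof of Theorem 3.** Write $n=N\wedge T$, $\Gamma_0=\Lambda_0^\top\Lambda_0/N$ and $\Gamma(u)=(1-\gamma)\Gamma_0+\gamma u\Omega$. Define the $T\times T$ matrices

$$\widehat S=\frac{XX^\top}{NTv_T},\qquad S=\left\{\frac1Tf_t^\top\Gamma\Big(\frac{t\wedge s}T\Big)f_s\right\}_{t,s}.$$

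For $s<t$, split $\varepsilon_t$ at date $s$ as in the proof of Lemma A.1. This gives $|\varepsilon_s^\top\varepsilon_t|_2\le CNv_T\{N^{-1/2}+\psi(t-s-1)\}$. Also $|\varepsilon_t^\top\varepsilon_t|_2\le CNv_T$. With Lemma A.4, we obtain $\|\widehat S-S\|=O_P(n^{-1/2})$. In particular, $\|\widehat S\|_2\le C$ with probability tending to one.

*Upper bound.* Let $S_0=F\Gamma_0F^\top/T$, which has rank $r$. Then $\|\widehat S-S_0\|\le C\gamma+O_P(n^{-1/2})$. Since $\|M_{\widetilde F}\widehat S\|_2\le\varsigma_{r+1}(\widehat S)\le\|\widehat S-S_0\|$, we have $\|M_{\widetilde F}S_0\|_2\le2\|\widehat S-S_0\|$. The bound follows because $\Gamma_0$ and $F^\top F/T$ are well conditioned.

*Lower bound.* Define matrix polynomials by $G_0=I_r$ and

$$G_j(u)=\int_0^1\Gamma(u\wedge u')\Sigma_fG_{j-1}(u')\,du'.$$

They have degree at most $2j$ and bounded coefficients, and $G_j''=-\gamma\Omega\Sigma_fG_{j-1}$. Let $F[G]$ have rows $f_t^\top G(t/T)$. By (B.2) below and induction on $j$,

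$$\|\widehat S^jF-F[G_j]\|=O_P(\sqrt{T/n}),\qquad j\le m. \tag{A.6}$$

For $z=(z_0,\dots,z_m)$ with $z_j\in\mathbb R^r$, put $g=\sum_jG_jz_j$. Its even derivatives at zero are

$$g^{(2i)}(0)=(-\gamma\Omega\Sigma_f)^i\sum_{j\ge i}G_{j-i}(0)z_j,\qquad 0\le i\le m.$$

The sums on the right form a block triangular system with identity diagonal and bounded entries. Hence $\max_i\|g^{(2i)}(0)\|\ge c\gamma^m\|z\|$. All norms on polynomials of degree at most $2m$ are equivalent, so $\int_0^1\|g\|^2\ge c\gamma^{2m}\|z\|^2$. By (B.2), with probability tending to one, $\|F[g]\|^2\ge cT\int_0^1\|g\|^2$ for all such polynomials.

In view of (A.6), the matrix $\mathbb F=(F,\widehat SF,\dots,\widehat S^mF)$ therefore satisfies

$$\min_{\|z\|=1}T^{-1/2}\|\mathbb Fz\|\ge c\gamma^m-O_P(n^{-1/2}).$$

It has $r(m+1)>\tilde r$ columns, so some unit $z$ satisfies $\widetilde F^\top\mathbb Fz=0$. Because $M_{\widetilde F}$ commutes with $\widehat S$,

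$$\|\mathbb Fz\|=\|M_{\widetilde F}\mathbb Fz\|\le\sum_{j=0}^m\|\widehat S\|_2^j\,\|M_{\widetilde F}F\|.$$

This proves the lower bound. ∎

**Proof of Theorem 4.** Put $\epsilon^2=(1+\mathcal K)/N$. Then $\delta(a,b)\le C\epsilon^2\to0$, so $P(\mathcal A)\to1$. All $o(\cdot)$ terms below are uniform in $a\le k\le b$.

*Step 1: the instruments.* Lemma A.4 and (3.2) give $\|A_k-w_kF_{k-2}\|=o_P(w_k\sqrt{\ell_{k-2}})$. Hence $w_k\sqrt{\ell_{k-2}}\,\|W_k-(F_{k-2}^+)^\top/w_k\|$ tends to zero in probability. It is bounded, so it also tends to zero in $L^4$.

The rows of $X_{k-2}-F_{k-2}\Lambda_{s_k}^\top$ are $f_u^\top(\Theta_u-\Theta_{s_k})^\top+\varepsilon_u^\top$. Applying (B.1) to each coordinate and using (3.2) gives $|F_{k-2}^+X_{k-2}-\Lambda_{s_k}^\top|_2=o(\sqrt{Nw_k})$. With Lemma A.1(b), we conclude that

$$|Z_k-\Lambda_{s_k}/(Nw_k)|_2=o\big((Nw_k)^{-1/2}\big). \tag{A.7}$$

In particular, $|Z_k-Z_{k-1}|_2=o((Nw_k)^{-1/2})$ for $k>a$.

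*Step 2: the product.* By Lemma A.3 and (3.2), $\Pi_{a,b}-I_r=\mu_{a,b}+o_P(\epsilon)$. The matrices $\bar\Pi_{a,k}-I_r$ are bounded, and their norms are at most $\Xi_{ab}$ on $\mathcal A$. So they tend to zero in $L^4$. Splitting the sum by $k$ modulo 3 and using Lemma A.1(d),

$$E\Big\|\mu_{a,b}-\sum_{k=a+1}^b\xi_k\Big\|^2\le C\sum_{k=a+1}^b|\xi_k|_4^2\,|\bar\Pi_{a,k-4}-I_r|_4^2=o(\epsilon^2).$$

Let $Y_k^\Theta$ have rows $f_u^\top(\Theta_u-\Theta_{s_k})^\top$ for $u\in B_k$. Then

$$\xi_k=(\Lambda_{s_k}-\Lambda_{s_{k-1}})^\top Z_{k-1}+F_k^+Y_k^\Theta(Z_{k-1}-Z_k)+\xi_k^\varepsilon,$$

where $\xi_k^\varepsilon$ collects the terms in $\varepsilon$. By Lemma A.1(a) and (A.7), the difference

$$\xi_k-(\Lambda_{s_k}-\Lambda_{s_{k-1}})^\top\Lambda_{s_{k-1}}/(Nw_{k-1})$$

has second moment at most $o(1)(\kappa_{k-1}+\kappa_k)/N+C/(N\ell_k)$. It is $\mathscr E_{\tau_k}$-measurable and centered given $\mathscr E_{\tau_{k-3}}$. The sum of these differences is therefore $o_P(\epsilon)$.

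*Step 3: the expansion.* By Lemmas A.1(b) and A.2(a), the row of $E_{bb}$ for date $t$ is $y_{tb}^\top Z_b+O_P(N^{-1}+\beta_b)$. By (A.7), $\kappa_b\to0$ and $\beta_b=o(\epsilon)$, this equals $\varepsilon_t^\top\Lambda_{s_b}/(Nw_b)+o_P(\epsilon)$. Substitution in (A.2) gives (3.3).

*Step 4: normality.* The first term of (3.3) is $O_P(N^{-1/2})$, and is negligible if $\mathcal K\to\infty$. In either case of the theorem, what remains is an average over $i$ of independent centered vectors. Burkholder's inequality bounds their fourth moments by $C(1+\mathcal K)^2$. The two terms of (3.3) are uncorrelated. The variance of the second is

$$\frac{\|f_t\|^2}N\sum_{k=a}^{b-1}\frac{w_{k+1}-w_k}{w_k}\,I_r=\frac{\|f_t\|^2\{\mathcal K+o(1+\mathcal K)\}}N\,I_r.$$

Since $V_t\ge c(1+\mathcal K)I_r$, Lyapunov's theorem applies. ∎

# Appendix B

## B.1 Proofs of the Technical Lemmas

**Proof of Lemma A.1.** Write $\varepsilon_t=\sum_{m\ge0}\varepsilon_{t,m}$, where

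$$\varepsilon_{t,m}=E(\varepsilon_t\mid e_{t-m},\dots,e_t)-E(\varepsilon_t\mid e_{t-m+1},\dots,e_t).$$

Jensen's inequality gives $|z^\top\varepsilon_{t,m}|_4\le\|z\|\sqrt{v_t}\,\vartheta_m$ for nonrandom $z$. For fixed $m$, these variables are reversed martingale differences in $t$. By Burkholder's inequality,

$$\Big|\sum_{t\le\tau}\alpha_tz^\top\varepsilon_{t,m}\Big|_4\le C\|z\|\sqrt{v_\tau}\,\vartheta_m\Big(\sum_t\alpha_t^2\Big)^{1/2}. \tag{B.1}$$

(a) The vectors $\varepsilon_t^{(k)}=\sum_{m<t-s_k}\varepsilon_{t,m}$ are centered and jointly independent of $\mathscr E_{s_k}$. We may therefore treat $z$ as fixed and sum (B.1) over $m$. For the other part, Burkholder's inequality bounds the conditional $L^4$ norm of $(\Theta_t-\Theta_{s_k})^\top z$ by $C\|z\|(v_t-w_k)^{1/2}\le C\|z\|\sqrt{w_k\kappa_k}$. Minkowski's inequality completes the bound.

(b) For any random vector $y$, we have $|y|_4^2\le\sum_i|y_i|_4^2$. Applying the directional bounds to each coordinate gives the bound on $|x_u|_4$. It also gives

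$$|\varepsilon_t-\varepsilon_t^{(k)}|_4\le C\sqrt{Nw_k}\,\psi(\ell_{k-1}),$$

since $t-s_k>\ell_{k-1}$. Part (a) with $z=x_u$ gives the second claim. For the third, Hölder's inequality bounds the error part of $x_u^\top\tilde y_{tk}$. For the nonrandom vector $z=(\bar\Lambda_t-\bar\Lambda_{s_k})f_t$,

$$|x_u^\top z|_2\le|f_u^\top\bar\Lambda_u^\top z|+C\sqrt{w_k}\,\phi_u\|z\|\le CNw_kd_k\phi_u\phi_t.$$

(c) Sum the squared bounds in (b) over $(t,u)$ and use $\|W_k\|_2\le C/(w_k\sqrt{\ell_{k-2}})$. The probability bound follows from Markov's inequality and Assumption 4.

(d) Measurability and centering follow from (a). The pathwise bound follows from $\|F_k^+\|\le C\ell_k^{-1/2}$ and the definition of $p_k$. Each row $(\alpha_t)$ of $F_k^+$ satisfies $\sum_t\alpha_t^2\le C/\ell_k$ and $\sum_t|\alpha_t|\|f_t\|\le C$. Apply (a) to the columns of $Z_{k-1}$ and $Z_k$, and then use (c). ∎

**Proof of Lemma A.2.** (a) Write $A=A_k$ and $G=F_kA^\top+U_{kk}$, and let $g=w_k\sqrt{\ell_k\ell_{k-2}}$. On $\mathcal G_k$,

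$$\varsigma_r(F_kA^\top)\ge cg,\qquad \|U_{kk}\|\le(p_k+q_k)g.$$

For small $c_0$ this gives $\varsigma_r(G)\ge cg/2$. We have $\widehat V_k=G^\top\widehat L\widehat D^{-1}$, where $\widehat L$ and $\widehat D$ hold the leading left singular vectors and singular values of $G$. Since $M_AG^\top=M_AU_{kk}^\top$,

$$\|M_A\widehat V_k\|_2\le C(p_k+q_k)\le1/2.$$

Consequently $\varsigma_r(S_k)\ge\varsigma_r(A)/2$. As $A^\top\widehat W_k=I_r$, the projection of $\widehat W_k$ on the column space of $A$ is $W_k$. Thus $\widehat W_k-W_k=M_A\widehat V_kS_k^{-1}$, which gives the first bound.

The formula for $X_j\widehat Z_k$ follows from (A.1). The remaining bounds follow from

$$E_{jk}=Y_{jk}Z_k+\widetilde Y_{jk}X_{k-2}^\top W_k/N+U_{jk}(\widehat W_k-W_k)$$

and $(p_k+q_k)^2\le C\pi_k$.

(b) For small $c_0$, part (a) shows that the regression in Step 2 is well defined with an invertible coefficient, and that

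$$R_k=(F_k+E_{kk})^+(F_k+E_{k,k-1})=I_r+(F_k+E_{kk})^+(E_{k,k-1}-E_{kk}).$$

Now use $\|(F_k+E_{kk})^+-F_k^+\|\le C\|E_{kk}\|/\ell_k$ and the bounds in (a). ∎

**Proof of Lemma A.3.** Suppress the index $i$. Under the hypothesis, $\bar\Pi_{k-4}=\Pi_{k-4}$ for $k\le n$. Telescoping gives

$$\Pi_n-I_r-\mu_n=\sum_{k=i+1}^n(R_k-I_r-\xi_k)\Pi_{k-1}+\sum_{k=i+1}^n\xi_k(\Pi_{k-1}-\Pi_{k-4}).$$

By Lemma A.2(b), the first sum has norm at most $C\sum_{k=i}^j\pi_k$. For the second,

$$\|\xi_k\|\le C(p_{k-1}+p_k),\qquad \|\Pi_{k-1}-\Pi_{k-4}\|\le C\sum_{m=(k-4)\vee i}^{k-1}(p_m+q_m).$$

Since every $p_m\le c_0$, the second sum obeys the same bound.

Next, $R_k$ is $\mathscr E_{\tau_{k+1}}$-measurable, so $\bar\Pi_{k-4}$ is $\mathscr E_{\tau_{k-3}}$-measurable. By Lemma A.1(d), the terms $\xi_k\bar\Pi_{k-4}$ are martingale differences along each residue class of $k$ modulo 3. Doob's inequality gives

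$$E\max_{n\le j}\|\mu_n\|^2\le C\sum_{k=i+1}^jE\|\xi_k\|^2\le\frac CN\sum_{k=i}^j(\kappa_k+\ell_k^{-1}).$$

Lemma A.1(c) gives $|\sum_{k=i}^j\pi_k|_2\le C\{(j-i+1)/N+\sum_{k=i}^j\beta_k\}$. Together these bounds yield $E\Xi_{ij}^2\le C\delta(i,j)$. ∎

**Proof of Lemma A.4.** Let $v=v_{u\vee s}$. The directional bounds give $|\bar\Lambda_u^\top\Theta_s|_4+|\Theta_u^\top\bar\Lambda_s|_4\le Cv\sqrt N$.

The matrix $\Theta_u^\top\Theta_s$ is a sum of $N$ independent terms with mean $(v_{u\wedge s}-1)\Omega$. Each has $L^4$ norm at most $Cv$, by the eighth-moment condition. Rosenthal's inequality bounds the centered sum by $Cv\sqrt N$ in $L^4$.

Finally, conditioning on $\Lambda_s$ gives $|\varepsilon_u^\top\Lambda_s|_4\le C\sqrt v\,|\Lambda_s|_4\le Cv\sqrt N$. ∎

## B.2 Verification of Assumption 4

Let $\bar A_k$ have rows $f_u^\top\Gamma_{us_k}$ for $u\in B_{k-2}$. Given the factors, Lemma A.4 and Assumption 3 yield $|A_k-\bar A_k|_4\le Cw_k\sqrt{\ell_{k-2}/N}$. By Markov's inequality, Assumption 4 holds whenever

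$$\bar A_k^\top\bar A_k=\sum_{u\in B_{k-2}}\Gamma_{us_k}^\top f_uf_u^\top\Gamma_{us_k}\ge c\,w_k^2\ell_{k-2}I_r .$$

*The class $\mathcal P$.* Here $\Gamma_{us_k}$ is a scalar multiple of $I_r$. Under the conditions of Corollary 1, the scalar is of order $w_k$. The displayed inequality then follows from Assumption 3.

*Assumptions 5 and 6.* By the argument following (A.5), $\Gamma_{us_k}=\Gamma_{uu}+O(\bar\ell/T)$. Hence $\varsigma_r(\Gamma_{us_k})\ge cv_u$ for large $N$ and $T$. On the later half of the block, $v_u\ge w_k/2$. The expectation of $\bar A_k^\top\bar A_k$ over the factors is therefore at least $cw_k^2\ell_{k-2}I_r$.

The process $f_u^\circ f_u^{\circ\top}$ has a summable $L^4$ dependence measure. The argument for (B.1) gives, for nonrandom $|\alpha_u|\le1$ and any interval $B$ of length $\ell$,

$$\Big|\frac1\ell\sum_{u\in B}\alpha_u(f_u^\circ f_u^{\circ\top}-\Sigma_f)\Big|_4\le C\ell^{-1/2}. \tag{B.2}$$

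Apply (B.2) entrywise to $\bar A_k^\top\bar A_k$ and to $F_k^\top F_k$. By Markov's inequality, the required bounds fail on some block with probability at most $C\sum_k\ell_k^{-2}\le C/\ell_1\to0$. This verifies Assumptions 3 and 4 under the conditions of Corollary 2. ∎
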